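\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}

\def\R{{\mathbb{R}}}
\def\C{{\mathbb{C}}}
\def\Z{{\mathbb{Z}}}
\def\T{{\mathbb{T}}}
\def\PP{{\mathbb{P}}}
\def\Ga{{\Gamma}}
\def\K{{\mathcal{K}}}
\newcommand{\spn}[1]{\langle #1\rangle}
\DeclareMathOperator{\codim}{codim}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{question}[theorem]{Question}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{setup}[theorem]{Setup}

\numberwithin{equation}{section}

\begin{document}

\title[Unimodality and Extremal Graphs]{On the unimodality of graph cohomology and extremal GKM graphs}
\author{Claude}
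\date{Autonomous unpublished manuscript}

\subjclass[2020]{53D20, 05C75, 14N20}
\keywords{graph cohomology, Betti numbers, lower bound theorem}

\begin{abstract}
Luo proved that a connected $d$-regular graph on $m$ vertices, drawn in general position in the plane and with top characteristic number $c_d=1$, satisfies $c_{d-1}\leq (m-2)/(d-1)$. Assuming only that no two edges are collinear, we prove that $c_{d-1}=c_1\leq c_k$ for every $1\leq k\leq d-1$. Luo's bound is the average of these inequalities. For $d\geq4$, the graphs that attain it are exactly the iterated vertex sums of $K_{d+1}$ and $K_{d,d}$. Monotonicity goes no further: whenever $2\leq i<k\leq d/2$, some graph in general position has $c_i>c_k$. Thus Luo's hypotheses force unimodality exactly when $d\leq 5$. For $d=4,5$ we determine all the sequences that occur. We also describe the graphs of Hamiltonian GKM manifolds that attain the bound.
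\end{abstract}

\maketitle
\tableofcontents

\section{\bf Introduction}\label{sec:intro}

Goresky, Kottwitz and MacPherson \cite{GKM} identified the equivariant cohomology of a large class of torus actions with a ring attached to a labelled graph. For a Hamiltonian action in this class, the moment map draws the graph in Euclidean space, and each edge is labelled by its direction. Passing to a generic two-dimensional subtorus puts the drawing in the plane. The ring makes sense for any such drawing, whether or not it comes from a manifold. Following Guillemin and Zara \cite{GZ} and Luo \cite{Luo}, one can therefore ask which properties of the Betti numbers are consequences of the drawing alone. We study this in the following setting.

\begin{setup}\label{setup}
The graph $\Ga=(V,E)$ is simple, connected and regular of degree $d\geq2$, and $m=|V|$. A map $\phi:V\to\R^2$ is given such that adjacent vertices have different images and different edges span different lines. We regard $\phi(v)=(p,q)$ as the linear form $px+qy$ and put
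\[
H^*_\T(\Ga)=\Big\{(f_v)\in\C[x,y]^V\ \Big|\ \phi(u)-\phi(v)\text{ divides }f_u-f_v\text{ for all }uv\in E\Big\}.
\]
\end{setup}

This ring is a free graded $\C[x,y]$-module of rank $m$ \cite[Theorem 2.1]{Luo}.

\begin{definition}[\cite{Luo}]
The {\it characteristic number} $c_k=c_k(\Ga)$ is the number of elements of degree $k$ in a homogeneous basis of $H_\T^*(\Ga)$. The map $\phi$ is in {\it general position} if it is injective and no three of its values are collinear.
\end{definition}

General position implies the condition on $\phi$ in Setup~\ref{setup}. For the graph of a compact connected Hamiltonian GKM manifold $M$ of dimension $2d$, the number $c_k$ is the Betti number $\beta_{2k}(M)$, and so $c_d=1$. The main result of \cite{Luo} is a theorem about graphs.

\begin{theorem}[{\cite[Theorem 5.1]{Luo}}]\label{thm:luo}
If $\phi$ is in general position and $c_d=1$, then $c_{d-1}\leq\dfrac{m-2}{d-1}$.
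\end{theorem}

Luo's motivation was a question of Tolman \cite[Problem 4.3]{Banff}: are the even Betti numbers unimodal for every Hamiltonian circle action with isolated fixed points? Theorem~\ref{thm:luo} gives a positive answer for GKM manifolds in general position of dimension $8$ and $10$. The answer is now known to be positive for all such circle actions in dimension $8$, by Cho and Kim \cite{CK}, and in dimension $10$, by Cho \cite{Cho}. Cho also proves $\beta_2\leq\beta_{d-1}$ when $d\geq3$ is odd. These arguments use Morse theory for the moment map, which an abstract drawing does not have. To our knowledge, Theorem~\ref{thm:luo} has remained the best bound for graphs under its hypotheses. It leaves two questions.

\begin{question}\label{q:unimodal}
Under the hypotheses of Theorem~\ref{thm:luo}, which of the inequalities $c_i\leq c_k$ with $i<k\leq d/2$ must hold? In particular, is $(c_0,\dots,c_d)$ unimodal?
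\end{question}

\begin{question}\label{q:equality}
For which graphs can the bound in Theorem~\ref{thm:luo} be an equality?
\end{question}

We answer both. In Section~\ref{sec:duality} we replace the drawing by a configuration of projective lines and show that $c_d=1$ implies $c_k=c_{d-k}$. In Section~\ref{sec:inequalities} we prove that, in Setup~\ref{setup}, $c_d=1$ implies
\begin{equation}\label{eq:main}
c_1+\dots+c_j\ \leq\ c_{i+1}+\dots+c_{i+j}\qquad(i\geq0,\ j\geq1,\ i+j\leq d-1).
\end{equation}
This is Theorem~\ref{thm:main}. The case $j=1$ says that $c_1\leq c_k$ for all $1\leq k\leq d-1$, and summing over $k$ recovers Theorem~\ref{thm:luo}. For irreducible curves, inequalities of the form \eqref{eq:main} go back to Castelnuovo; see \cite[Chapter III]{ACGH} and Stanley \cite{Stanley}. Those proofs depend on irreducibility, which fails completely for a union of lines. We use instead a residue computation and the linear form of Kneser's addition theorem \cite{MZ,BL}.

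Section~\ref{sec:equality} answers Question~\ref{q:equality}. By Theorem~\ref{thm:equality}, for $d\geq4$ the extremal graphs are exactly those built from $K_{d+1}$ and $K_{d,d}$ by vertex sums. For simple polytopes, Luo's bound is Barnette's lower bound theorem \cite{Barnette}, whose extremal cases are the duals of stacked polytopes; see \cite{Kalai}. Their graphs are the vertex sums of copies of $K_{d+1}$. So passing from polytopes to arbitrary drawings adds just one building block.

Section~\ref{sec:limits} completes the answer to Question~\ref{q:unimodal}. By Theorem~\ref{thm:counter}, every inequality $c_i\leq c_k$ with $2\leq i<k\leq d/2$ fails for some graph in general position. Unimodality is therefore forced if and only if $d\leq5$. A similar failure for Gorenstein domains was found recently by Hibi and Miyashita \cite{HM}. We also find all possible sequences $(c_k)$ for $d=4,5$, and we show that a single pair of collinear edges can destroy Luo's bound.

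Section~\ref{sec:manifolds} gives the consequences for Hamiltonian GKM manifolds. We do not claim that the examples of Section~\ref{sec:limits} come from manifolds, and we do not settle Tolman's question.

\section{\bf Line configurations and Poincar\'e duality}\label{sec:duality}

The goal of this section is the following theorem. For abstract GKM graphs, which carry a connection, it is contained in \cite[Theorem 1.1]{GKZ}. No connection is assumed here.

\begin{theorem}\label{thm:duality}
If $c_d=1$, then $c_k=c_{d-k}$ for $0\leq k\leq d$.
\end{theorem}

We work with the projective dual of the drawing. The resulting unions of lines are close to the graph curves of Bayer and Eisenbud \cite{BE}.

\begin{definition}
A {\it line configuration} of $\Ga$ consists of a finite-dimensional complex vector space $W$ and lines $L_v=\PP(\Lambda_v)\subset\PP(W)$, $v\in V$, with two properties:
\begin{itemize}
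\item for every edge $uv$, the lines $L_u$ and $L_v$ are distinct and meet in a point $n_{uv}$, the {\it node} of the edge;
\item different edges have different nodes.
\end{itemize}
The configuration is {\it ordinary} if it is defined over $\R$, its lines are pairwise distinct, and no three of them have a common point.
\end{definition}

\begin{notation}
We fix a vector in $W$ representing each node and denote it by the same symbol. A {\it form} is a homogeneous polynomial. Let $R_k$ be the space of tuples $f=(f_v)$, where $f_v$ is a form of degree $k$ on $\Lambda_v$ and $f_u(n_{uv})=f_v(n_{uv})$ for every edge $uv$. We write $f(n_{uv})$ for this common value. Then $R=\bigoplus R_k$ is a graded ring, and every form on $W$ restricts to an element of $R$. Define the numbers $c_k$ by
\[
\sum_k c_kt^k=(1-t)^2\sum_k(\dim R_k)\,t^k .
\]
\end{notation}

\begin{lemma}\label{lem:dictionary}
Every $\phi$ as in Setup~\ref{setup} gives a line configuration with $R\cong H^*_\T(\Ga)$, and hence with the same numbers $c_k$. Conversely, the ring $R$ of an ordinary configuration is isomorphic to $H^*_\T(\Ga)$ for some $\phi$ in general position.
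\end{lemma}

\begin{proof}
Given $\phi$, let $\Lambda_v\subset\C^3$ be the plane $z=\phi(v)(x,y)$. A point $[x_0:y_0:z_0]$ lies on $L_v$ exactly when $\phi(v)=(p,q)$ satisfies $px_0+qy_0=z_0$. Thus $n_{uv}$ is dual to the line spanned by the edge $uv$, and the nodes are distinct. Use $x,y$ as coordinates on each $\Lambda_v$. Then $f_u(n_{uv})=f_v(n_{uv})$ says that $\phi(u)-\phi(v)$ divides $f_u-f_v$.

Conversely, take three lines $L_1,L_2,L_3$ of an ordinary configuration, and let $g_i$ be a general linear form vanishing on $L_i$. For $\{i,j,k\}=\{1,2,3\}$, the proper subspaces $\Lambda_i\cap\Lambda_j$ and $\Lambda_i\cap\Lambda_k$ of $\Lambda_i$ meet only in $0$. So $g_j$ and $g_k$ are independent on $\Lambda_i$, and $(g_1,g_2,g_3)$ maps the three lines isomorphically onto the coordinate lines of $\PP^2$. Being mapped isomorphically onto three non-concurrent lines is a Zariski open condition. Hence a general real linear map $W\to\C^3$ produces an ordinary configuration in $\PP^2$ with the same ring $R$. Choose real coordinates in which no line contains $[0:0:1]$. The planes $\Lambda_v$ are then graphs of linear forms $\phi(v)$, and $\phi$ is in general position.
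\end{proof}

From now on $\Ga$ is a simple connected $d$-regular graph with a line configuration. All theorems are proved in this generality, which includes Setup~\ref{setup}.

We use the following interpolation facts throughout. Any $d$ distinct points of a line impose independent conditions on forms of degree at least $d-1$. On forms of degree $d-2$ they satisfy exactly one linear relation up to scale, and none of its coefficients is zero.

\begin{definition}
A {\it stress} is a family of numbers $w_{vu}=-w_{uv}$, indexed by the oriented edges and not all zero, such that
\[
\sum_{u:\,uv\in E}w_{vu}\,g(n_{vu})=0
\]
for every vertex $v$ and every form $g$ of degree $d-2$ on $\Lambda_v$.
\end{definition}

The next lemma restates Propositions 3.4, 3.9 and 3.11 of \cite{Luo} in our setting.

\begin{lemma}\label{lem:basic}
We have $c_0=1$, $c_k=0$ for $k>d$, $\sum c_k=m$ and $\sum kc_k=dm/2$. A stress exists if and only if $c_d=1$, and a stress has no zero entry.
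\end{lemma}

\begin{proof}
Connectedness gives $c_0=1$. Orient the edges. Then $R_k$ is the kernel of the map $\rho_k$ that sends an arbitrary tuple of forms of degree $k$ to $\big(f_u(n_{uv})-f_v(n_{uv})\big)\in\C^E$. For $k\geq d-1$ this map is onto, so $\dim R_k=(k+1)m-|E|$. This gives $c_k=0$ for $k>d$. Comparing with $\dim R_k=\sum_{i\leq k}(k+1-i)c_i$ gives the two sums.

The stresses are the nonzero vectors annihilating the image of $\rho_{d-2}$. If such a vector vanishes on one edge at $v$, it vanishes on all edges at $v$. By connectedness a stress has no zero entry, and the annihilator has dimension $s\leq1$. Finally $\dim R_{d-2}=(d-1)m-|E|+s$, so $c_d=s$.
\end{proof}

Until the end of Section~\ref{sec:inequalities} we assume $c_d=1$ and fix a stress. The {\it cut} of a set $S\subset V$ is the set $\partial S$ of edges $vu$ with $v\in S$ and $u\notin S$, oriented away from $S$.

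\begin{lemma}[Cut Lemma]\label{lem:cut}
For every $S\subset V$ and every $f\in R_{d-2}$,
\[
\sum_{vu\in\partial S}w_{vu}\,f(n_{vu})=0 .
\]
\end{lemma}

\begin{proof}
Add the defining relations of the stress over $v\in S$. The two terms of each edge inside $S$ cancel.
\end{proof}

We now take a hyperplane section. Fix a linear form $h_0$ on $W$ that vanishes at no node, and then a general linear form $h$. So $h$ vanishes at no node, and $h_0,h$ are coordinates on every $\Lambda_v$. Let $z_v\in\Lambda_v$ be the vector with $h_0(z_v)=1$ and $h(z_v)=0$. Put
\[
F_k=\big\{(f_v(z_v))_{v\in V}\ \big|\ f\in R_k\big\}\subset\C^V .
\]
We multiply vectors in $\C^V$ coordinatewise, and write $AB$ for the span of the products of elements of two subspaces $A,B$. Clearly $1\in F_k$ and $F_iF_j\subset F_{i+j}$. If $f\in R_k$ vanishes at every $z_v$, then $f=hg$, and $g\in R_{k-1}$ because $h$ vanishes at no node. Hence
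\begin{equation}\label{eq:dimF}
\dim F_k=\dim R_k-\dim R_{k-1}=c_0+\dots+c_k .
\end{equation}

\begin{lemma}\label{lem:residue}
There are nonzero numbers $\theta_v$ with $\sum_v\theta_va_v=0$ for all $a\in F_{d-1}$. Moreover $\sum_{v\in S}\theta_v\neq0$ whenever $\emptyset\neq S\neq V$.
\end{lemma}

\begin{proof}
Put $\theta_v=\sum_u w_{vu}\,h_0(n_{vu})^{d-1}/h(n_{vu})$. A form $g$ of degree $d-1$ on $\Lambda_v$ can be written as $g(z_v)h_0^{d-1}+hg'$ with $g'$ of degree $d-2$. Therefore
\begin{equation}\label{eq:residue}
\theta_v\,g(z_v)=\sum_uw_{vu}\,\frac{g(n_{vu})}{h(n_{vu})}.
\end{equation}
Choosing $g$ to vanish at all but one of the nodes of the edges at $v$ shows that $\theta_v\neq0$. Taking $g=f_v$ with $f\in R_{d-1}$ and summing \eqref{eq:residue} over all $v$ gives the first assertion. Similarly,
\[
\sum_{v\in S}\theta_v=\sum_{vu\in\partial S}\frac{w_{vu}\,h_0(n_{vu})^{d-1}}{h(n_{vu})}.
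\]
If $\emptyset\neq S\neq V$, the right side is a nonempty sum with nonzero numerators. As a rational function of $h\in W^*$, its terms have poles along different hyperplanes, since the nodes are distinct. So it is not identically zero. There are finitely many $S$ and $h$ is general, which proves the second assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:duality}]
For $0\leq k\leq d-1$, the spaces $F_k$ and $F_{d-1-k}$ are orthogonal for the nondegenerate pairing $\sum\theta_va_vb_v$. Hence $\dim F_k+\dim F_{d-1-k}\leq m$. By \eqref{eq:dimF} and Lemma~\ref{lem:basic}, the left sides of these $d$ inequalities add up to $2\sum_i(d-i)c_i=dm$. So each is an equality, that is, $c_0+\dots+c_k=c_{d-k}+\dots+c_d$.
\end{proof}

\begin{remark}\label{rem:weak}
Lemma~\ref{lem:basic} and the proof of Theorem~\ref{thm:duality} use only that the $d$ edges at each vertex have distinct nodes.
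\end{remark}

\section{\bf Lower bounds for the characteristic numbers}\label{sec:inequalities}

\begin{theorem}\label{thm:main}
Suppose $c_d=1$. If $i\geq0$, $j\geq1$ and $i+j\leq d-1$, then
\[
c_1+\dots+c_j\leq c_{i+1}+\dots+c_{i+j}.
\]
In particular $1\leq c_1=c_{d-1}\leq c_k$ for all $1\leq k\leq d-1$.
\end{theorem}

\begin{corollary}\label{cor:bound}
If $c_d=1$ and $1\leq j\leq d-1$, then
\[
c_1+\dots+c_j\leq\frac{m-2}{\lfloor(d-1)/j\rfloor}.
\]
For $j=1$ this is Luo's bound, and equality holds if and only if $c_1=\dots=c_{d-1}$.
\end{corollary}

\begin{proof}
The sum $c_1+\dots+c_{d-1}=m-2$ contains $\lfloor(d-1)/j\rfloor$ disjoint blocks of $j$ consecutive terms. Apply Theorem~\ref{thm:main} to each block.
\end{proof}

We need a special case of Kneser's theorem for linear codes, due to Mirandola and Z\'emor \cite[Theorem 3.3]{MZ}; see also Beck and Lecouvey \cite{BL}. The usual proof by the Dyson transform is short in this case, so we include it.

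\begin{lemma}\label{lem:kneser}
Let $A,B\subset\C^V$ be subspaces containing $1$. Suppose $AB$ contains no indicator function $1_S$ with $\emptyset\neq S\neq V$. Then $\dim AB\geq\dim A+\dim B-1$.
\end{lemma}

\begin{proof}
We use induction on $\dim A$, the case $\dim A=1$ being clear. Let $\dim A\geq2$. The nowhere zero elements of $B$ span $B$. If $bA\subset B$ for all of them, then $AB=B$. In that case $AB$ contains every polynomial in a nonconstant $a\in A$, and so it contains the indicator function of a level set of $a$. This is excluded.

So there is a nowhere zero $b\in B$ with $bA\not\subset B$. Put $A'=A\cap b^{-1}B$ and $B'=B+bA$. Both contain $1$. Moreover $\dim A'<\dim A$, $\dim A'+\dim B'=\dim A+\dim B$, and $A'B'\subset AB$. Apply the induction hypothesis to $A'$ and $B'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:residue}, the space $F_{d-1}$ contains no $1_S$ with $\emptyset\neq S\neq V$. Since $F_iF_j\subset F_{i+j}\subset F_{d-1}$, Lemma~\ref{lem:kneser} gives
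\[
\dim F_{i+j}\geq\dim F_i+\dim F_j-1 .
\]
By \eqref{eq:dimF} this is the required inequality. Two adjacent lines span a plane, so $c_1=\dim R_1-2\geq1$. Finally $c_1=c_{d-1}$ by Theorem~\ref{thm:duality}.
\end{proof}

\section{\bf The graphs that attain the bound}\label{sec:equality}

Call a configuration {\it extremal} if $c_d=1$ and $m-2=(d-1)c_1$. For $d\leq3$ the second condition follows from the first by Theorem~\ref{thm:duality}. So in this section $d\geq4$.

\begin{definition}
Let $v'$ and $v''$ be vertices of disjoint $d$-regular graphs $\Ga'$ and $\Ga''$. A {\it vertex sum} of $\Ga'$ and $\Ga''$ is obtained by deleting $v'$ and $v''$ and joining the neighbors of $v'$ to the neighbors of $v''$ by a perfect matching. Let $\K_d$ be the smallest class of graphs that contains $K_{d+1}$ and $K_{d,d}$ and is closed under vertex sums.
\end{definition}

\begin{theorem}\label{thm:equality}
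Let $d\geq4$. If $\Ga$ has an extremal configuration, then $\Ga\in\K_d$. Conversely, every graph in $\K_d$ has a map $\phi$ in general position with $c_d=1$ and $c_{d-1}=\dfrac{m-2}{d-1}$.
\end{theorem}

We first study vertex sums. We then show that an extremal graph which cannot be split is $K_{d+1}$ or $K_{d,d}$. The basic tool is a classical fact of Cayley--Bacharach type. Say that a nonempty finite set $Z$ of points {\it carries a relation in degree $k$} if there are nonzero numbers $\lambda_n$ with $\sum_{n\in Z}\lambda_ng(n)=0$ for all forms $g$ of degree $k$.

\begin{lemma}\label{lem:CB}
If $Z$ carries a relation in degree $k\geq1$, then $|Z|\geq k+2$. If $|Z|=k+2$, then $Z$ is collinear.
\end{lemma}

\begin{proof}
If $|Z|\leq k+1$, some product of $k$ linear forms vanishes at all points of $Z$ but one. The same is true if $|Z|=k+2$ and $Z$ has three non-collinear points, since one linear form vanishes at two of these and not at the third. Such a product contradicts the relation.
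\end{proof}

Suppose $c_d=1$. By the Cut Lemma, the nodes of a nonempty cut carry a relation in degree $d-2$. So every nonempty cut has at least $d$ edges, as in \cite[Theorem 4.3]{Luo}, and the nodes of a cut with exactly $d$ edges are collinear. In particular, deleting one vertex leaves $\Ga$ connected.

\begin{lemma}[Sum Lemma]\label{lem:sum}
Let $\Ga$ be a vertex sum of $\Ga'$ and $\Ga''$ at $v'$ and $v''$. Suppose the three graphs have configurations in one projective space, with the same lines for common vertices, the same nodes for corresponding edges, and $L_{v'}=L_{v''}$. Then $\Ga$ has a stress if and only if both $\Ga'$ and $\Ga''$ do. In that case $c_1(\Ga)=c_1(\Ga')+c_1(\Ga'')$.
\end{lemma}

\begin{proof}
Let $\ell=L_{v'}$, and let $Z\subset\ell$ be the set of the $d$ nodes of the matching. A stress on $\Ga$ induces stresses on $\Ga'$ and $\Ga''$, because the conditions at $v'$ and $v''$ follow from the Cut Lemma. Conversely, stresses on $\Ga'$ and $\Ga''$ give two relations in degree $d-2$ on $Z$. These are proportional. After rescaling they are opposite, and then the two stresses combine to a stress on $\Ga$.

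Let $f\in R_1(\Ga)$. Apply the Cut Lemma to $fg$, where $g$ is a form of degree $d-3$. This imposes $d-2$ independent linear conditions on $(f(n))_{n\in Z}$, and the linear forms on $\ell$ satisfy them. So $f$ agrees on $Z$ with a unique linear form on $\ell$. Thus $R_1(\Ga)$ consists of the pairs in $R_1(\Ga')\oplus R_1(\Ga'')$ that agree on $\ell$. Hence $c_1(\Ga)+2=(c_1(\Ga')+2)+(c_1(\Ga'')+2)-2$.
\end{proof}

The numbers of vertices satisfy $m-2=(m'-2)+(m''-2)$. So by Corollary~\ref{cor:bound}, in the situation of the Sum Lemma, $\Ga$ is extremal if and only if both summands are.

\begin{remark}\label{rem:glue}
Suppose $\Ga'$ and $\Ga''$ have ordinary configurations with stresses, in spaces $W'$ and $W''$. Suppose also that a real isomorphism $\Lambda_{v'}\cong\Lambda_{v''}$ matches the nodes as the vertex sum prescribes. Glue $W'$ and $W''$ along this isomorphism, so that they intersect exactly in the common plane. Lines from different sides can then meet only on $\ell$, and a point of $\ell$ lies on at most one other line from each side. Removing $\ell$ therefore leaves an ordinary configuration of the vertex sum, to which the Sum Lemma applies. The sum is connected because $\Ga'-v'$ and $\Ga''-v''$ are.
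\end{remark}

\begin{notation}\label{not:complete}
Assume $c_d=1$. Evaluation embeds each $\Lambda_v$ in $R_1^*$. The natural map $R_1^*\to W$ recovers the given configuration, so the new lines form a configuration with the same ring $R$. We use this configuration from now on. Its lines span $P=\PP(R_1^*)$, which has dimension $c_1+1$.

For $T\subset V$, let $\spn T$ be the span of the lines $L_v$, $v\in T$. For a projective subspace $U\subset P$, let $\Ga_U$ be the subgraph formed by the vertices whose lines are not contained in $U$ and the edges whose nodes are not in $U$. Let $\pi(U)$ be its number of components, and let $\nu(U)$ be the number of vertices whose lines are disjoint from $U$. Put
\[
\delta(U)=\nu(U)+(d-1)\big(\pi(U)-\codim U\big),\qquad\text{so that }\delta(P)=0 .
\]
We identify a component $K$ of $\Ga_U$ with its vertex set, and let $Z_K$ be the set of nodes of $\partial K$. Then $Z_K\subset U$. Each line of $K$ meets $U$ in at most one point, so different edges of $\partial K$ have different ends in $K$.
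\end{notation}

The function $\delta$ is modelled on the inequality in \cite[Proposition 5.7]{Luo}. What we need is control of the case of equality at each step.

\begin{lemma}[Spanning Lemma]\label{lem:span}
Suppose $L_r$ meets $U$ and is not contained in $U$, and let $U'$ be the span of $U$ and $L_r$. Call a component of $\Ga_{U'}$ {\rm new} if it is not a component of $\Ga_U$. Then $\delta(U)\geq\delta(U')$. If equality holds, then:
\begin{enumerate}
\item for each new component $K$, the set $Z_K\setminus U$ consists of $d-1$ collinear points;
\item every vertex whose line meets $U'$ but not $U$ lies in a new component $K$, and its line contains a point of $Z_K\setminus U$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $j$ be the number of new components. The component of $\Ga_U$ containing $r$ does not survive, so $\pi(U')\leq\pi(U)-1+j$.

A new component $K$ is properly contained in a component of $\Ga_U$. Hence $Z_K\setminus U\neq\emptyset$. Let $g$ be a linear form whose zero set in $U'$ is the hyperplane $U$. The Cut Lemma, applied to multiples of $g$, shows that $Z_K\setminus U$ carries a relation in degree $d-3$. By Lemma~\ref{lem:CB} it has at least $d-1$ points, and it is collinear if it has exactly $d-1$.

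These points lie on the lines of different vertices of $K$, and those lines meet $U'$ but not $U$. Thus $\nu(U)-\nu(U')\geq(d-1)j$, and
\[
\delta(U)-\delta(U')=\nu(U)-\nu(U')+(d-1)\big(\pi(U)-\pi(U')-1\big)\geq0 .
\]
If equality holds, all the estimates are equalities. This gives (1) and (2).
\end{proof}

\begin{definition}
A nonempty connected set $T\subset V$ is {\it free} if:
\begin{itemize}
\item the line of a vertex outside $T$ meets $\spn T$ only if the vertex is adjacent to $T$;
\item each vertex outside $T$ has at most one neighbor in $T$, and its line is not contained in $\spn T$;
\item $\Ga_{\spn T}$ is connected.
\end{itemize}
\end{definition}

If $T$ is free, then a node lies in $\spn T$ only when its edge has an end in $T$. Otherwise the line of an end of that edge would contain two different nodes in $\spn T$. So $\Ga_{\spn T}=\Ga-T$. Also, if all proper connected subsets of a connected set $T$ are free, then adding one vertex at a time shows that $T$ induces a tree and that $\dim\spn T=|T|$.

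\begin{lemma}\label{lem:start}
In an extremal configuration, $\delta(\spn T)=0$ for every nonempty connected $T$, and every single vertex is free.
\end{lemma}

\begin{proof}
Let $p\in T$. We can grow $\{p\}$ to $T$, and then $T$ to $V$, by adding one adjacent vertex at a time. Each addition leaves the span unchanged or is a step of the Spanning Lemma. So $\delta(L_p)\geq\delta(\spn T)\geq\delta(P)=0$.

Put $\pi=\pi(L_p)\geq1$. Every component $K$ of $\Ga_{L_p}$ has $|Z_K|\geq d$. So at least $1+d\pi$ vertices, counting $p$, have lines that meet $L_p$. Since $\codim L_p=c_1$,
\[
\delta(L_p)\leq m-1-d\pi+(d-1)(\pi-c_1)=1-\pi .
\]
Hence $\pi=1$ and $\delta(L_p)=\delta(\spn T)=0$. Moreover exactly $d+1$ vertices have lines meeting $L_p$. They must be $p$ and its neighbors, so $\{p\}$ is free.
\end{proof}

We need one more interpolation lemma.

\begin{lemma}\label{lem:independent}
Suppose $T$ and all its connected subsets are free. Let $Y$ consist of nodes of edges in $\partial T$, at most $d-2$ for each vertex of $T$, together with at most one further point $y\in P$. Then no subset of $Y$ carries a relation in degree $d-2$.
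\end{lemma}

\begin{proof}
We use induction on $|T|$. If $|T|=1$, then $|Y|\leq d-1$ and Lemma~\ref{lem:CB} applies. Otherwise $T$ has two leaves $v,v'$, and $L_v\subset\spn{T-v'}$. So one of them, say $v$, satisfies $y\notin L_v\setminus\spn{T-v}$.

The points of $Y$ outside $\spn{T-v}$ are at most $d-2$ nodes on $L_v$, and possibly $y$, which is then not on $L_v$. As $d-2\geq2$, Lemma~\ref{lem:CB} shows that no subset of these points carries a relation in degree $d-3$. Choose a linear form $g$ that vanishes on $\spn{T-v}$ and at none of these points. Applying a relation in degree $d-2$ to multiples of $g$ shows that it involves only points of $\spn{T-v}$. The induction hypothesis for $T-v$ finishes the proof.
\end{proof}

Call a cut $\partial S$ {\it nontrivial} if $S$ and $V\setminus S$ both have at least two vertices.

\begin{proposition}\label{prop:free}
Suppose the configuration is extremal and $\Ga$ has no nontrivial cut with $d$ edges. Then every nonempty connected set $T$ with $|T|\leq c_1$ is free.
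\end{proposition}

\begin{proof}
We use induction on $|T|$, starting from Lemma~\ref{lem:start}. Let $|T|\geq2$. By the induction hypothesis, $T$ induces a tree and $U=\spn T$ has dimension $|T|<\dim P$. So $\Ga_U$ is not empty. Let $K$ be one of its components.

For a leaf $r$ of $T$, put $U_r=\spn{T-r}$. The graph $\Ga_{U_r}$ is connected and contains $r$, so $K$ is new for the step from $U_r$ to $U$. By Lemma~\ref{lem:start}, equality holds in the Spanning Lemma for this step. Hence $Z_K\setminus U_r$ consists of $d-1$ points on a line $\ell_r\subset U$.

\medskip
\noindent{\bf Claim:} $\ell_r=L_r$.

\noindent{\bf Proof of the claim:} Suppose $\ell=\ell_r$ is different from $L_r$. Then at least $d-2\geq2$ points of $Z_K\setminus U_r$ are off $L_r$. Their edges have no end in $T$, so these points lie outside $U_{r'}$ for every leaf $r'$ of $T$. Consequently $\ell_{r'}=\ell$ for every leaf $r'$.

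The set $Z'=Z_K\cap U_r$ consists of nodes of edges from $T-r$ to $K$. A vertex of $T$ that is not a leaf has at most $d-2$ such edges. For a leaf $r'\neq r$, the nodes of such edges lie on $L_{r'}$ and outside $U_{r'}$, so they lie on $\ell$. There is at most one of them, because $L_{r'}\subset U_r$ and $\ell\not\subset U_r$.

Let $y$ be the point $\ell\cap U_r$. Write $w_n$ for the stress on the edge of $\partial K$ with node $n$. For a form $f$ of degree $d-2$ on $P$, put
\[
\lambda(f)=\sum_{n\in Z_K\setminus U_r}w_nf(n).
\]
This depends only on $f|_\ell$. Let $g$ be a linear form whose zero set in $U$ is $U_r$. By the Cut Lemma, $\lambda$ vanishes on multiples of $g$. Since $g|_\ell$ vanishes exactly at $y$, we get $\lambda(f)=\kappa f(y)$ for a constant $\kappa$. The Cut Lemma now reads
\[
\kappa f(y)+\sum_{n\in Z'}w_nf(n)=0\qquad\text{for all }f .
\]
Lemma~\ref{lem:independent}, applied to $T-r$, forces $Z'\subset\{y\}$. So $\partial K$ has at most $d$ edges, and hence exactly $d$. This cut is nontrivial: the complement of $K$ contains $T$, and every vertex of $\Ga_U$ has degree at least $d-1$ in $\Ga_U$. This contradiction proves the claim.
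\medskip

Fix a leaf $r$. Since $\{r\}$ is free, the only nodes on $L_r$ are those of the edges at $r$. By the claim, $Z_K\setminus U_r$ consists of the nodes of the $d-1$ edges from $r$ to $V\setminus T$, and all these edges end in $K$. The component $K$ was arbitrary, so $\Ga_U$ is connected.

The lines of these $d-1$ neighbors of $r$ miss $U_r$, so the neighbors are not adjacent to $T-r$. By part (2) of the Spanning Lemma, no other line meets $U$ and misses $U_r$. Finally, let $X=V\setminus(T\cup K)$ be the set of vertices outside $T$ whose lines lie in $U$. By the description of $Z_K\setminus U_r$, no edge joins $X$ to $K\cup\{r\}$. As $\Ga-(T-r)$ is connected, $X$ is empty. Thus $T$ is free.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equality}]
Suppose $\Ga$ has an extremal configuration, taken as in Notation~\ref{not:complete}. We use induction on $m$.

First assume that there is no nontrivial cut with $d$ edges. By Proposition~\ref{prop:free}, $\Ga$ has no cycle of length at most $c_1+1$. Indeed, removing one vertex from such a cycle leaves a connected set that is not free. If $c_1=1$, then $m=d+1$ and $\Ga=K_{d+1}$. If $c_1=2$, then $m=2d$ and $\Ga$ has no triangle. The neighborhoods of two adjacent vertices then partition $V$ into independent sets, so $\Ga=K_{d,d}$. If $c_1\geq3$, put $\rho=\lfloor(c_1+1)/2\rfloor\geq2$. The girth is at least $2\rho+1$. Counting the vertices within distance $\rho$ of a given one, and using $d\geq4$, we get
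\[
m\geq1+d+d(d-1)(\rho-1)>2+2\rho(d-1)\geq2+(d-1)c_1 .
\]
This is a contradiction.

Now assume that $\partial S$ is a nontrivial cut with $d$ edges. Its nodes lie on a line $\ell$. If $\ell=L_v$ for a vertex $v$, then $\partial S$ is the set of edges at $v$, since $\{v\}$ is free. By connectedness the cut would then be trivial. So $\ell$ is not a line of the configuration, and no two edges of $\partial S$ share a vertex. Contracting $V\setminus S$, respectively $S$, to one vertex gives two smaller simple connected $d$-regular graphs with vertex sum $\Ga$. Assign the line $\ell$ to both new vertices. By the Sum Lemma both configurations are extremal. By induction both graphs are in $\K_d$, and so is $\Ga$.

For the converse, by Lemma~\ref{lem:dictionary} it is enough to prove the following statement. Given $\Ga\in\K_d$, a vertex $v$, and $d$ distinct points of $\PP^1(\R)$ labelled by the edges at $v$, there is an ordinary extremal configuration whose nodes on $L_v$ are projectively equivalent to the given points.

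For $K_{d+1}$, draw $d$ general real lines in a plane through the given points of $L_v$. By \cite[Proposition 3.16]{Luo},
\begin{equation}\label{eq:complete}
c_0=\dots=c_n=1\quad\text{for the graph $K_{n+1}$ in general position.}
\end{equation}
So this configuration is extremal. For $K_{d,d}$, take the lines $\{s_a\}\times\PP^1$ and $\PP^1\times\{t_b\}$ on the quadric $\PP^1\times\PP^1\subset\PP^3$. Here $(s_a)$ and $(t_b)$ are arbitrary $d$-tuples of distinct real points. Let $(\sigma_a)$ and $(\tau_b)$ be their relations in degree $d-2$. The numbers $\sigma_a\tau_b$, attached to the nodes $s_a\otimes t_b$, define a stress. The lines span $\PP^3$, so $c_1\geq2$, and Corollary~\ref{cor:bound} gives $c_1=2$.

For a vertex sum at $v'$ and $v''$, we may assume that $v$ belongs to $\Ga'$. By induction, choose a configuration of $\Ga'$ with the given nodes on $L_v$. Then choose a configuration of $\Ga''$ whose nodes on $L_{v''}$ match those on $L_{v'}$. Now apply Remark~\ref{rem:glue} and the Sum Lemma.
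\end{proof}

\section{\bf The limits of unimodality}\label{sec:limits}

By Theorems~\ref{thm:duality} and~\ref{thm:main}, the sequence $(c_k)$ is unimodal when $c_d=1$ and $d\leq5$. The two theorems of this section show that this is exactly the range of unimodality, and that for $d=4,5$ there is no further restriction.

\begin{theorem}\label{thm:counter}
Let $i\geq2$ and $d\geq2i+2$. There is a connected $d$-regular graph on $(i+1)(2d-i)$ vertices, with $\phi$ in general position, such that $c_d=1$ and
\[
c_k=3k+1\quad(0\leq k\leq i),\qquad c_k=2i+2\quad(i<k<d-i).
\]
In particular $c_i>c_k$ for all $i<k<d-i$, and $(c_k)$ is not unimodal.
\end{theorem}

For $i=2$ and $d=6$ this is a graph on $30$ vertices with characteristic numbers $(1,4,7,6,7,4,1)$.

\begin{theorem}\label{thm:low}
The characteristic numbers of connected $d$-regular graphs in general position with $c_d=1$ are exactly the sequences $(1,a,b,a,1)$ if $d=4$, and $(1,a,b,b,a,1)$ if $d=5$, where $a,b$ are integers with $1\leq a\leq b$.
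\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Let $M_0,\dots,M_d$ be real lines in $\PP^2$, no three concurrent, and let $b_{jl}=M_j\cap M_l$. By \eqref{eq:complete}, this configuration of $K_{d+1}$ has a stress $(w_{jl})$. Let $t_1,\dots,t_d\in\PP^1(\R)$ be distinct, with relation $(\tau_a)$ in degree $d-2$. In the Segre variety $\PP^1\times\PP^2\subset\PP^5$ take the lines
\begin{align*}
H_{aj}&=\{t_a\}\times M_j&&(1\leq a\leq d,\ 0\leq j\leq i),\\
N_{jl}&=\PP^1\times\{b_{jl}\}&&(0\leq j\leq i<l\leq d).
\end{align*}
Join two lines by an edge when they meet. The line $H_{aj}$ meets the $i$ other lines $H_{aj'}$ and the $d-i$ lines $N_{jl}$. The line $N_{jl}$ meets the $d$ lines $H_{aj}$. So we have an ordinary configuration of a connected $d$-regular graph on $(i+1)(2d-i)$ vertices. The nodes on $H_{aj}$ are the vectors $t_a\otimes b_{jl}$ with $l\neq j$. Give the edge leaving $H_{aj}$ at $t_a\otimes b_{jl}$ the number $\tau_aw_{jl}$. This defines a stress, so $c_d=1$.

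Let $B$ be the ring of the configuration $M_0,\dots,M_i$ of $K_{i+1}$, and let $k<d-i$. Let $Q_k\subset\C^d$ be the space of value vectors of binary forms of degree $k$ at $t_1,\dots,t_d$. It has dimension $k+1$. An element of $R_k$ is determined by its restrictions to the lines $H_{aj}$, which form a tuple $(f_1,\dots,f_d)\in B_k^d$. A tuple arises in this way exactly when
\[
\big(f_1(b_{jl}),\dots,f_d(b_{jl})\big)\in Q_k\qquad\text{for all }j\leq i<l .
\]
Each $M_j$ contains $d-i>k$ of these points, so evaluation at them is injective on $B_k$. Therefore $R_k\cong Q_k\otimes B_k$, and $\dim R_k=(k+1)e_k$, where $e_k=\dim B_k$. Taking second differences, with $e_{-1}=e_{-2}=0$, we get
\[
c_k=(k+1)(e_k-2e_{k-1}+e_{k-2})+2(e_{k-1}-e_{k-2})\qquad(k<d-i).
\]
By \eqref{eq:complete}, $e_k-2e_{k-1}+e_{k-2}$ is $1$ for $k\leq i$ and $0$ for $k>i$. Also $e_{k-1}-e_{k-2}=\min(k,i+1)$. This gives the stated values, and Lemma~\ref{lem:dictionary} provides $\phi$. Since $c_{d-i}=c_i=3i+1>2i+2$, the sequence is not unimodal.
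\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:low}]
The conditions are necessary by Theorems~\ref{thm:duality} and~\ref{thm:main}. To realize them, we begin with $a=1$. For $d=4$, let $m\geq5$ and $\Sigma=\{\pm1,\pm2\}$. For $d=5$, let $m\geq6$ be even and $\Sigma=\{\pm1,\pm2,m/2\}$. Take the graph on $\Z/m$ in which $j$ is joined to $j+s$ for $s\in\Sigma$. For $j\in\Z$ put
\[
p_j=\cos(\pi j/m)X+\sin(\pi j/m)Y .
\]
Let $W$ be the space of quadratic forms in $X,Y$, and let $\Lambda_j$ consist of the multiples of $p_j$. This is an ordinary configuration. Seen from $j$, the nodes are $p_jp_{j+s}$. By Lagrange interpolation, their relation in degree $d-2$ has the coefficients
\[
w_s=\prod_{s'\in\Sigma\setminus\{s\}}\frac1{\sin\big(\pi(s'-s)/m\big)},
\]
which do not depend on $j$. For $s\in\{\pm1,\pm2\}$ we have $w_{-s}=-w_s$. For $s=m/2$, the two ends of the edge use opposite vectors for the node, and $d-2=3$ is odd. In both cases the two terms of an edge are opposite, so we have a stress.

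An element of $R_1$ agrees on $L_0\cup L_1$ with a linear form on $W$. It then agrees with that form on $L_2,L_3,\dots$ in turn, because each of these lines has nodes on the two preceding ones. So $c_1=1$. By Theorem~\ref{thm:duality}, varying $m$ gives all the sequences with $a=1$.

Finally, take a vertex sum with $K_{d+1}$ as in Remark~\ref{rem:glue}. This increases $c_1$ by $1$ and $m$ by $d-1$, so it increases both $a$ and $b$ by $1$. Repeating this gives all the sequences, and Lemma~\ref{lem:dictionary} provides $\phi$.
\end{proof}

The requirement that different edges span different lines cannot be dropped from Setup~\ref{setup}, even for one pair of edges.

\begin{example}
Let $d\geq4$. Draw two copies of $K_{d+1}$ so that an edge $u'v'$ of the first and an edge $u''v''$ of the second lie on one line, and everything else is generic. Replace these two edges by $u'v''$ and $u''v'$. All four edges have the same node $n$. Scale the stresses of the two copies so that $w_{u'v'}=w_{u''v''}$. They then combine to a stress on the new graph. By Remark~\ref{rem:weak}, $c_d=1$ and $c_{d-1}=c_1$.

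Any two linear forms on $\C^3$ that agree at $n$ define an element of $R_1$, one form being used on each copy. Hence $\dim R_1\geq5$, and
\[
c_{d-1}\geq3>\frac{2d}{d-1}=\frac{m-2}{d-1}.
\]
\end{example}

We do not know the full set of possible sequences in higher degree.

\begin{question}
For $d\geq6$, which sequences are the characteristic numbers of a graph in general position with $c_d=1$? For $d=6$, is $c_2/c_3$ bounded?
\end{question}

\section{\bf Extremal Hamiltonian GKM manifolds}\label{sec:manifolds}

We end with the consequences for manifolds. Recall that $(M,\omega)$ of dimension $2d$ has the {\it hard Lefschetz property} if $[\omega]^{d-k}:H^k(M;\C)\to H^{2d-k}(M;\C)$ is bijective for all $k\leq d$. Compact K\"ahler manifolds have this property.

\begin{theorem}\label{thm:manifold}
Let $M$ be a compact connected Hamiltonian GKM manifold of dimension $2d\geq8$ with $m$ fixed points. Suppose that no two edges of its moment graph lie on a common line, or that $M$ has the hard Lefschetz property. Then $\beta_2(M)\leq\beta_{2k}(M)$ for $1\leq k\leq d-1$. If $\beta_2(M)=\dfrac{m-2}{d-1}$, then the GKM graph of $M$ is an iterated vertex sum of copies of $K_{d+1}$ and $K_{d,d}$.
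\end{theorem}

\begin{proof}
Restrict the action to a generic two-dimensional subtorus. It remains GKM, and edges on different lines remain on different lines. Under the first hypothesis we are in Setup~\ref{setup} with $c_k=\beta_{2k}(M)$, so Theorems~\ref{thm:main} and~\ref{thm:equality} apply.

Under the second hypothesis, $[\omega]^{k-1}:H^2\to H^{2k}$ is injective for $1\leq k\leq d-1$. This gives the inequalities. Suppose $\beta_2(M)=(m-2)/(d-1)$. Then all these maps are bijective. Put $R=H^*_\T(\Ga)$, so that $R/(x,y)R=H^*(M;\C)$. By induction on the degree, $R_{d-1}$ is spanned by products of elements of $R_1$.

Define lines and nodes in $\PP(R_1^*)$ by evaluation, as in Notation~\ref{not:complete}. Adjacent lines are distinct, because the moment map separates adjacent vertices. For an edge $uv$, take the product of the labels of the other $d-1$ edges at $u$, and likewise at $v$. Rescale one product so that the two agree modulo the label of $uv$, and extend by zero. This element of $R_{d-1}$ is nonzero at the node of $uv$ and zero at the nodes of all other edges. As it is a polynomial in $R_1$, the nodes are distinct. So we have an extremal line configuration with ring $R$, and Theorem~\ref{thm:equality} applies.
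\end{proof}

\begin{example}
Both building blocks occur for manifolds. The toric manifold $\C P^d$ has graph $K_{d+1}$. Blowing up a fixed point of a toric manifold takes a vertex sum with $K_{d+1}$, so the bound is attained for every $d$ and every value of $\beta_2\geq1$. The flag manifolds $Sp(2)/\T^2$ and $G_2/\T^2$ have graphs $K_{4,4}$ and $K_{6,6}$. Their even Betti numbers are $(1,2,2,2,1)$ and $(1,2,2,2,2,2,1)$, so they attain the bound as well.
\end{example}

\end{document}
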